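\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\cm{\mathcal{M}}
\newcommand\SSet{\mathbf{SSet}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\id{\operatorname{id}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\zero{\mathbf{0}}
\newcommand\one{\mathbf{1}}


\begin{document}
\title[Cartesian model categories]
{Cartesian model categories whose objects are fibrant and cofibrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simplicial sets form a cartesian model category with all objects cofibrant, and compactly generated spaces form one with all objects fibrant. It is natural to ask for a cartesian model of homotopy types having both properties. We prove that there is none, and that homotopy $n$-types have such a model if and only if $n\leq 1$. We also prove that, in every combinatorial cartesian model category with all objects fibrant and cofibrant, the mapping spaces are $1$-types.
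\end{abstract}

\maketitle

\section{Introduction}
Steenrod \cite{St} proposed doing homotopy theory in a category of spaces which has limits, colimits and function spaces. Milnor \cite{Mi} advocated spaces of the homotopy type of a CW-complex, among which every weak equivalence is a homotopy equivalence. To have both, one needs a cartesian model category which is Quillen equivalent to simplicial sets and whose objects are all fibrant and cofibrant. Each classical model misses one requirement. Not every simplicial set is fibrant. Not every space is cofibrant, either in the model structure of Quillen \cite{Q} or in the mixed one of Cole \cite{Co}. Every object is fibrant and cofibrant in the model structure of Str\o m \cite{Sm}, but this is a larger homotopy theory, and Raptis \cite{Ra} showed that it is not cofibrantly generated.

These failures concern particular categories, and there are general methods for improving a model. Nikolaus \cite{N} made all objects fibrant by passing to algebras over a monad, and Ching and Riehl \cite{CR} made them cofibrant by passing to coalgebras. Bourke and Henry \cite{BH} extended and combined the two constructions, and Campbell \cite{Ca} used the second one for bicategories. As far as we know, it has remained open whether some cartesian model of homotopy types has both properties.

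We will show that the answer is negative. No cartesian model category with all objects fibrant and cofibrant is Quillen equivalent to simplicial sets, or to $n$-types for $n\geq 2$ (see \ref{co5.4}). The underlying category is arbitrary here: it need not consist of topological spaces, and we do not assume cofibrant generation. This is an unstable counterpart of the theorem of Lewis \cite{Le} on convenient categories of spectra, although the axioms and the proof are different. For combinatorial model categories we need no assumption on the homotopy theory. If such a category is cartesian and has all objects fibrant and cofibrant, then its mapping spaces are $1$-types (see \ref{th4.3}). Groupoids show that the bound is sharp in both results.

In fact we use less, namely that cofibrant objects are fibrant and closed under countable products. Fibrancy gives a concatenation of paths. In a countable power of the interval this produces an infinite concatenation, like the one in the Hawaiian earring. Cartesian closedness then forces maps out of this power to satisfy a weak form of continuity (see \ref{pr3.2}). On the other hand, cofibrancy of products yields discontinuous maps. We construct them in two ways, both adapted from module theory. The first follows the proof of Chase \cite{Ch} that products of projective modules are rarely projective. The second is the counting argument of Hunter \cite{Hu}.

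Our model categories are those of \cite{Ho}; in particular they are locally small, complete and cocomplete. A model category is \textit{cartesian} if it is cartesian closed, its terminal object $1$ is cofibrant, and the pushout product of two cofibrations is a cofibration, which is trivial when one of them is. We write morphisms by means of variables, which stand for generalized elements. Since $-\times A$ preserves colimits, a morphism out of $(\operatorname{colim} Y_i)\times A$ can be defined, and an equation between two such morphisms can be checked, on each $Y_i\times A$ separately. We put $\N=\{0,1,2,\dots\}$.

\section{Convenient model categories}

\begin{defi}\label{de2.1}
A cartesian model category will be called \textit{convenient} if
\begin{enumerate}
\item[(F)] every cofibrant object is fibrant, and
\item[(C)] countable products of cofibrant objects are cofibrant.
\end{enumerate}
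\end{defi}

Both conditions hold when all objects are fibrant and cofibrant.

\begin{exam}\label{ex2.2}
(1) Groupoids and small categories, with equivalences as weak equivalences, form combinatorial cartesian model categories with all objects fibrant and cofibrant. So do sets, with bijections as weak equivalences.

(2) The category $\SSet$ of simplicial sets satisfies (C) but not (F). Compactly generated spaces with Quillen's model structure satisfy (F) but not (C).

(3) Compactly generated spaces with Str\o m's model structure are convenient (see \cite{MP}, 17.1).
\end{exam}

For the rest of the paper, $\cm$ is a convenient model category. A cosimplicial frame on $1$ gives a left Quillen functor $|-|:\SSet\to\cm$ with $|\Delta^0|=1$ (see \cite{Ho}, 5.2 and 5.4). We call it the \textit{realization} and denote its right adjoint by $\Sing$. For $X$ cofibrant and $Y$ fibrant, $\Sing(Y^X)$ is the homotopy mapping space from $X$ to $Y$. The derived functor $|-|:\Ho\SSet\to\Ho\cm$ is the action of $\Ho\SSet$ on the terminal object, so it is preserved by Quillen equivalences (see \cite{Ho}, 5.6.2).

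Put $I=|\Delta^1|$ and $\partial I=|\partial\Delta^1|=1\sqcup 1$, and denote the end points by $0,1:1\to I$. A \textit{path} in $X$ is a morphism $I\to X$, and $\overline{x}$ is the constant path at a point $x:1\to X$. Let $S^n=\Delta^n/\partial\Delta^n$ and $C=|S^1|=I/\partial I$. A path with equal end points is a \textit{loop}, and it induces a morphism out of $C$.

The \textit{suspension} of a cofibrant object $X$ is the pushout
$$
\Sigma X=(X\times I)\sqcup_{X\times\partial I}\partial I .
$$
It preserves weak equivalences by the gluing lemma (\cite{Ho}, 5.2.6), so it acts on $\Ho\cm$. The natural morphism $|K\times\Delta^1|\to|K|\times I$ is a weak equivalence between cylinders on $|K|$. Hence $|\Sigma K|\cong\Sigma|K|$ in $\Ho\cm$, naturally in $K$. A morphism of $\Ho\cm$ is \textit{null} if it factors through $1$.

We call $Y$ \textit{contractible} if it is cofibrant and $Y\to 1$ is a weak equivalence. Then $Y\to 1$ is a trivial fibration by (F). Thus morphisms into a contractible object extend along cofibrations.

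The pushout $I\sqcup_1 I$, in which the end of the first interval is glued to the beginning of the second, is contractible. We fix a path $\mu:I\to I\sqcup_1 I$ from the beginning of the first interval to the end of the second. For paths $a,b$ in $X$ with $a(1)=b(0)$, the \textit{concatenation} $a\ast b$ is the composite of $\mu$ with the morphism $I\sqcup_1 I\to X$ given by $a$ and $b$. We have
$$
f(a\ast b)=fa\ast fb,\qquad \overline{x}\ast\overline{x}=\overline{x}
$$
for every $f:X\to Y$ and every point $x$. In particular, concatenation in a product is computed coordinatewise. We will use no associativity or unit law.

\begin{lemma}\label{le2.3}
There are morphisms $\nu:I\to I$, $\vee:I^2\to I$, $\delta:I^2\to I$ and $h:I^3\to I$ such that
\begin{enumerate}
\item[(i)] $\nu(0)=1$ and $\nu(1)=0$,
\item[(ii)] $0\vee t=t\vee 0=t$ and $1\vee t=t\vee 1=1$,
\item[(iii)] $\delta(t,t)=0$ and $\delta(1,0)=1$,
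\item[(iv)] $h(0,s,s')=s$, $h(1,s,s')=s'$, $h(t,0,0)=0$ and $h(t,1,1)=1$.
\end{enumerate}
Moreover, each path in $I$ from $0$ to $1$ induces the identity of $C$ in $\Ho\cm$.
\end{lemma}
\begin{proof}
The object $I$ is contractible. This gives $\nu$. The boundary of the square $I^2$ is the pushout product of $\partial I\to I$ with itself, so every morphism from it to $I$ extends to $I^2$. This gives $\vee$. It also gives a homotopy relative to $\partial I$ between $\id$ and any other path from $0$ to $1$. Such a homotopy descends to $C\times I\to C$, which proves the last claim.

In the same way we get $m:I^2\to I$ with
$$
m(0,t)=m(t,1)=0,\qquad m(t,0)=t,\qquad m(1,t)=\nu(t).
$$
Put $\delta=m\circ\big((\overline{0}\ast\id)\times(\id\ast\overline{1})\big)$. Then $\delta(1,0)=m(1,0)=1$, and the restriction of $\delta$ to the diagonal is
$$
m(\overline{0},\id)\ast m(\id,\overline{1})=\overline{0}\ast\overline{0}=\overline{0}.
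$$

The morphism $1\sqcup 1\to I^2$ given by $(0,0)$ and $(1,1)$ is a cofibration, being a coproduct injection into $\partial I\times\partial I$ followed by $\partial I\times\partial I\to I^2$. Condition (iv) prescribes $h$ on the domain of its pushout product with $\partial I\to I$. Hence $h$ exists.
\end{proof}

\section{Infinite concatenation}

We denote the projections of $I^\N$ by $p_k$ and write $x_k=p_k(x)$. Let $\zero=(0,0,\dots)$ and $\one=(1,1,\dots)$. Define $\sigma:I^\N\to I^\N$ and paths $e_n$ in $I^\N$ by
$$
\sigma(x)=(1,x_0,x_1,\dots),\qquad
e_n(t)=(\underbrace{1,\dots,1}_{n},t,0,0,\dots).
$$
Thus $e_n=\sigma^ne_0$ and $e_n(1)=e_{n+1}(0)$. Define paths in $I$ from $0$ to $1$ by
$$
c_0=\id\ast\overline{1},\qquad c_{k+1}=\overline{0}\ast c_k .
$$
They are the coordinates of a path $c$ in $I^\N$ from $\zero$ to $\one$. Comparing coordinates gives $c=e_0\ast\sigma c$, and therefore
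\begin{equation}\label{eq1}
\sigma^nc=e_n\ast\sigma^{n+1}c
\end{equation}
for each $n\in\N$. So $c$ plays the role of $e_0\ast(e_1\ast(e_2\ast\cdots))$. For $s$ in $I$ and $x$ in $I^\N$ we put $s\vee x=(s\vee x_k)_{k\in\N}$.

\begin{lemma}\label{le3.1}
Let $\varphi:I^\N\to I$ satisfy $\varphi e_n=\overline{0}$ for all $n\in\N$. Then
$$
\varphi(c(t))\vee c(t)=c(t).
$$
\end{lemma}
\begin{proof}
Define $\Phi:I^\N\to I^\N$ by $\Phi(x)=\varphi(x)\vee x$. Then $\Phi e_n=e_n$ for all $n$. Fix $k\in\N$. We show that
$$
p_k\Phi\sigma^nc=p_k\sigma^nc
$$
for $n=k+1,k,\dots,0$. For $n=k+1$, both sides are $\overline{1}$, because $p_k\sigma^{k+1}$ is constant at $1$ and $s\vee 1=1$. If the equation holds for $n+1$, then \eqref{eq1} gives
$$
p_k\Phi\sigma^nc=p_k\Phi e_n\ast p_k\Phi\sigma^{n+1}c
=p_ke_n\ast p_k\sigma^{n+1}c=p_k\sigma^nc .
$$
The case $n=0$, for all $k$, says that $\Phi c=c$.
\end{proof}

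Let $w:1\to W$ be a cofibration. We denote by $W^+$ the pushout obtained by gluing the end point $1$ of a copy of $I$ to $w$. This copy is the \textit{whisker}, and $e:1\to W^+$ is its end point $0$. There are two morphisms
$$
q:W^+\to W,\qquad \chi:W^+\to I .
$$
The first is the identity on $W$ and is constant at $w$ on the whisker; it is a weak equivalence. The second is the identity on the whisker and is constant at $1$ on $W$.

\begin{propo}\label{pr3.2}
Let $F:I^\N\to W^+$ satisfy $Fe_n=\overline{e}$ for all $n\in\N$ and $F(\one)=e$. Let $\psi:C\to W$ be induced by the loop $qFc$. Then $\Sigma\psi$ is null.
\end{propo}
\begin{proof}
Put $a=Fc$. It is a loop because $F(\zero)=Fe_0(0)=e$. Since $\chi(e)=0$, Lemma \ref{le3.1} applies to $\varphi=\chi F$ and gives
\begin{equation}\label{eq2}
\chi a(t)\vee c(t)=c(t).
\end{equation}

Let $P$ be the pushout obtained from $W\times I$ by collapsing $w\times I$ to a point, and write $\langle y,s\rangle$ for the image of $(y,s)$ in $P$. We claim that, for $y$ in $W^+$ and $x$ in $I^\N$,
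\begin{equation}\label{eq3}
\langle qy,\chi F(\chi y\vee x)\rangle=\langle qy,0\rangle,
\qquad
\langle qy,\chi y\rangle=\langle qy,1\rangle .
\end{equation}
It suffices to check this for $y$ in the whisker and for $y$ in $W$. In the first case $qy=w$, so all four terms are the base point of $P$. In the second case $\chi y=1$, so $\chi F(\chi y\vee x)=\chi F(\one)=0$. This proves \eqref{eq3}.

Substitute $y=a(t)$ and $x=c(t)$ into \eqref{eq3}. By \eqref{eq2}, we have $\chi F(\chi a(t)\vee c(t))=\chi a(t)$. Hence
$$
\langle qa(t),0\rangle=\langle qa(t),\chi a(t)\rangle=\langle qa(t),1\rangle .
$$
Since $-\times I$ preserves the pushout defining $P$, there is a morphism $P\times I\to P$ sending $(\langle y,r\rangle,s)$ to $\langle y,s\vee r\rangle$. Applying it to the last equation, we get
\begin{equation}\label{eq4}
\langle qa(t),s\rangle=\langle qa(t),1\rangle
\end{equation}
as morphisms $I\times I\to P$.

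Let $\Sigma'W$ be obtained from $W\times I$ by collapsing $W\times\partial I\cup w\times I$ to a point. The morphism $W\times I\to\Sigma'W$ factors through $P$, and it sends $(y,1)$ to the base point. As $I\times I\to C\times I$ is an epimorphism, \eqref{eq4} shows that the composite
$$
\Sigma C\xrightarrow{\ \Sigma\psi\ }\Sigma W\longrightarrow\Sigma'W
$$
is constant. The second morphism is the pushout of the weak equivalence $\Sigma 1=I\to 1$ along the cofibration $\Sigma w$. All these objects are cofibrant, so it is a weak equivalence by the gluing lemma. Thus $\Sigma\psi$ is null.
\end{proof}

\begin{rem}\label{re3.3}
For topological spaces the paths $e_n$ cover the image of $c$ except for $\one$, so $Fc$ is constant. In general they need not cover anything, and the proof replaces covering by feeding the value $\chi Fc(t)$ back into the argument of $F$. The suspension cannot be omitted. For groupoids, $F$ may send $c$ to any loop.
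\end{rem}

\section{Combinatorial model categories}

Let $R=I\sqcup_1I\sqcup_1\cdots$ be the \textit{ray}. It is the colimit of intervals $r_n:I\to R$, $n\in\N$, glued by $r_n(1)=r_{n+1}(0)$. The point $r_0(0):1\to R$ is a countable composite of pushouts of the trivial cofibration $0:1\to I$. Hence $R$ is contractible.

\begin{lemma}\label{le4.1}
If $\cm$ is combinatorial, there is $G:I^\N\to R$ such that $Ge_n=r_n$ for all $n\in\N$.
\end{lemma}
\begin{proof}
We regard $I^n$ as a subobject of $I^{n+1}$ and of $I^\N$ by means of the split monomorphisms which append zeros. Then $e_n$ is a path in $I^{n+1}$. There are compatible morphisms $g_n:I^n\to R$ with $g_0=r_0(0)$ and $g_{n+1}e_n=r_n$. Indeed, $g_n(1,\dots,1)=r_n(0)$ by induction, so $g_n$ and $r_n$ define a morphism on the domain of the pushout product of $(1,\dots,1):1\to I^n$ and $0:1\to I$. This is a cofibration into $I^{n+1}$, and we extend along it.

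Choose an uncountable regular cardinal $\lambda$ such that $\cm$ is locally $\lambda$-presentable, and such that $I$ and the domains and codomains of the generating cofibrations are $\lambda$-presentable. For an ordinal $\alpha\leq\lambda$, let $X_\alpha$ be the wedge, taken at the point $0$, of copies of $I$ indexed by the ordinals less than $\alpha$. Put $Z_\alpha=X_\alpha^\N$. Countable products commute with $\lambda$-directed colimits (\cite{AR}, 1.59), so $Z_\lambda$ is the colimit of the $Z_\alpha$, $\alpha<\lambda$.

We construct a chain of cofibrations $(Q_\alpha)_{\alpha\leq\lambda}$ with compatible morphisms $Q_\alpha\to Z_\alpha$. Let $Q_0$ be initial and take colimits at limit ordinals. At a successor step, factorize $Q_\alpha\to Z_\alpha\to Z_{\alpha+1}$ as a cofibration $Q_\alpha\to Q_{\alpha+1}$ followed by a trivial fibration. Then $p:Q_\lambda\to Z_\lambda$ is a $\lambda$-directed colimit of trivial fibrations, so it is a trivial fibration by the choice of $\lambda$. By (C), $Z_\lambda$ is cofibrant. Hence $p$ has a section $u$.

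Next we choose ordinals $\alpha_0<\alpha_1<\cdots$ below $\lambda$, starting with $\alpha_0=0$. Given $\alpha_0,\dots,\alpha_n$, let $a_n$ be the following path in $Z_\lambda$. For $k<n$, its $k$-th coordinate is constant at the end point $1$ of the interval indexed by $\alpha_k$. Its $n$-th coordinate is the interval indexed by $\alpha_n$. The remaining coordinates are constant at the wedge point. Since $I$ is $\lambda$-presentable, $ua_n$ factors through $Q_{\alpha_{n+1}}$ for some $\alpha_{n+1}$ with $\alpha_n<\alpha_{n+1}<\lambda$. Put $\beta=\sup_n\alpha_n$.

Let $\iota:I^\N\to Z_\lambda$ be the product, over $k\in\N$, of the inclusions of the intervals indexed by $\alpha_k$. Let $\pi:Z_\lambda\to I^\N$ be the product of their retractions which send all other intervals to $0$. Then $\iota e_n=a_n$ and $\pi\iota=\id$. For $k\geq n$, the interval indexed by $\alpha_k$ does not occur in $X_{\alpha_n}$. Therefore the restriction of $\pi p$ to $Q_{\alpha_n}$ factors through a unique morphism $\pi_n:Q_{\alpha_n}\to I^n$.

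The morphisms $g_n\pi_n$ are compatible, so they define $Q_\beta\to R$. Since $Q_\beta\to Q_\lambda$ is a cofibration and $R$ is contractible, this extends to $g:Q_\lambda\to R$. Put $G=gu\iota$. The path $u\iota e_n=ua_n$ comes from a path $b_n$ in $Q_{\alpha_{n+1}}$, and $\pi_{n+1}b_n=e_n$ because $\pi pu\iota=\id$. Thus
$$
Ge_n=g_{n+1}\pi_{n+1}b_n=g_{n+1}e_n=r_n . \qedhere
$$
\end{proof}

In topology, such a $G$ cannot exist because $G(\one)$ lies on some edge $r_n$. In $\cm$, the point $G(\one)$ need not factor through any edge. We get around this by treating it as a parameter.

\begin{lemma}\label{le4.2}
If $\cm$ is combinatorial, there is $\varphi:I^\N\to I$ such that $\varphi e_n=\overline{0}$ for all $n\in\N$ and $\varphi(\one)=1$.
\end{lemma}
\begin{proof}
Take $G$ from \ref{le4.1} and $\delta,h$ from \ref{le2.3}. Let $j:R\to I^\N$ be given by $jr_n=e_n$. Define $D:I^\N\to I^\N$ and $z:R\to I^\N$ by
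$$
D(x)_k=\delta\big(x_k,(jGx)_k\big),\qquad z(y)_k=\delta\big(1,(jy)_k\big).
$$
Since $jGe_n=e_n$, each path $De_n$ is constant at $\zero$. Moreover $D(\one)=z(G(\one))$, and $z(r_n(t))_k=\delta(1,0)=1$ for $k>n$.

Define $H:R\times I^\N\to I$ by
$$
H(r_n(t),x)=h(t,x_{n+1},x_{n+2}).
$$
This is well defined, because the formulas for $r_n(1)$ and for $r_{n+1}(0)$ both give $x_{n+2}$. We have
$$
H(y,\zero)=0,\qquad H(y,z(y))=1
$$
as morphisms $R\to I$, since both equations hold on each edge $r_n$. In particular they hold for $y=G(\one)$. Hence $\varphi(x)=H(G(\one),D(x))$ has the required properties.
\end{proof}

\begin{theo}\label{th4.3}
Let $\cm$ be a combinatorial convenient model category. Then $|S^2|$ is contractible and all homotopy mapping spaces of $\cm$ are $1$-types.
\end{theo}
\begin{proof}
Take $W=C$, with $w$ its vertex. Let $o:I\to C$ be the quotient morphism and let $v$ be the whisker of $W^+$, which is a path from $e$ to $w$. Then $\gamma=v\ast(o\ast v\nu)$ is a loop in $W^+$ at $e$, and
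$$
q\gamma=\overline{w}\ast(o\ast\overline{w})=o\theta,
\qquad\text{where }\theta=\overline{0}\ast(\id\ast\overline{1}).
$$
With $\varphi$ from \ref{le4.2}, the morphism $F=\gamma\varphi$ satisfies the assumptions of \ref{pr3.2}. We have $qFc=o\theta\varphi c$, and $\theta\varphi c$ is a path in $I$ from $0$ to $1$. By \ref{le2.3}, the induced morphism $\psi:C\to C$ is the identity in $\Ho\cm$. Hence the identity of $\Sigma C\cong|S^2|$ is null, which means that $|S^2|$ is contractible.

By suspending, $|S^n|$ is contractible for all $n\geq 2$. For a fibrant object $Y$ we get
$$
\Ho\SSet(S^n,\Sing Y)\cong\Ho\cm(|S^n|,Y)\cong\Ho\cm(1,Y)\cong\pi_0\Sing Y,
$$
with the inverse bijection given by constant maps. So each map $S^n\to\Sing Y$ is freely homotopic to a constant one, and $\pi_n\Sing Y$ vanishes at every base point. It remains to replace $Y$ by $Y^X$ for a cofibrant $X$.
\end{proof}

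\begin{rem}\label{re4.4}
(1) Let a combinatorial cartesian model category have all objects fibrant and have a mapping space which is not a $1$-type. By \ref{th4.3}, some countable product of its cofibrant objects is not cofibrant. Thus the behaviour of infinite products of CW-complexes cannot be repaired by changing the category.

(2) Categories and groupoids show that mapping spaces can have non-trivial fundamental groups. Example \ref{ex2.2}(3) shows that the theorem fails without combinatoriality.

(3) The theorem does not extend to other monoidal structures. Chain complexes over a field form a combinatorial symmetric monoidal model category with all objects fibrant and cofibrant, and its mapping spaces are not truncated.
\end{rem}

\section{Models of homotopy types}

We now drop combinatoriality. Counting will give two different morphisms which agree on all the paths $e_n$. To apply \ref{pr3.2}, we need to form their difference in such a way that it is strictly constant where they agree.

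By a \textit{complex} we mean the simplicial set associated to an ordered simplicial complex.

\begin{lemma}\label{le5.1}
For each complex $K$, the diagonal of $|K|$ factorizes as a weak equivalence $|K|\to N$, with $N$ cofibrant, followed by a cofibration $N\to|K|\times|K|$.
\end{lemma}
\begin{proof}
Let $\boxtimes$ denote the external product of simplicial sets. Let $\|-\|$ be the colimit preserving functor from bisimplicial sets to $\cm$ with $\|\Delta^m\boxtimes\Delta^n\|=|\Delta^m|\times|\Delta^n|$. Since $\cm$ is cartesian closed, $\|A\boxtimes B\|=|A|\times|B|$ for all $A$ and $B$. Monomorphisms of bisimplicial sets are generated by the external pushout products of boundary inclusions. Hence $\|-\|$ sends them to cofibrations.

For a complex $L$, let $T(L)\subseteq L\boxtimes L$ be the union of all $\tau\boxtimes\tau$, where $\tau$ runs through the simplices of $L$, regarded as subcomplexes. The intersection of two simplices is a simplex or is empty. Thus $T$ preserves unions and intersections of subcomplexes. Since $|L|$ is the colimit of the $|\tau|$ over the poset of simplices, the diagonals $|\tau|\to|\tau|\times|\tau|$ define a morphism
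$$
d_L:|L|\to\|T(L)\|,
$$
which is natural with respect to inclusions of complexes.

If $L$ is a simplex, then $d_L$ is a morphism between contractible objects. In general, $T(\operatorname{sk}_nL)$ is obtained from $T(\operatorname{sk}_{n-1}L)$ by attaching $T(\tau)$ along $T(\partial\tau)$ for each $n$-simplex $\tau$. By induction on the dimension and the gluing lemma, $d_L$ is a weak equivalence for every finite-dimensional $L$. Passing to the colimit along skeleta, it is one for every $L$. We take $N=\|T(K)\|$.
\end{proof}

Fix a complex $K$ of the homotopy type $K(\Z/2,1)$, and let $\varepsilon:S^1\to K$ be the essential morphism in $\Ho\SSet$. Put $W=|K|$ and let $w:1\to W$ be a vertex. In $\Ho\SSet$, the object $K$ is a group satisfying $x+x=0$. If the realization preserves finite products on homotopy categories, then the same holds for $W$ in $\Ho\cm$, with zero $w$.

\begin{lemma}\label{le5.2}
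Assume that $|-|:\Ho\SSet\to\Ho\cm$ preserves finite products. Then there is a morphism $d:W\times W\to W^+$ in $\cm$ such that $d(x,x)=e$ and $qd$ represents the addition of $W$.
\end{lemma}
\begin{proof}
The object $W\times W$ is cofibrant, $W^+$ is fibrant by (F), and $q$ is a weak equivalence. So there is $d':W\times W\to W^+$ such that $qd'$ represents the addition. In $\Ho\cm$, its restriction to the diagonal is the constant morphism at $e$. Hence so is its restriction to the object $N$ from \ref{le5.1}. By the homotopy extension property of the cofibration $N\to W\times W$, the morphism $d'$ is homotopic to a morphism $d$ which is constant at $e$ on $N$. The diagonal factors through $N$.
\end{proof}

\begin{theo}\label{th5.3}
Let $\cm$ be a convenient model category such that the realization $\Ho\SSet\to\Ho\cm$ preserves countable products, including finite ones. Then the morphism
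$$
|\Sigma\varepsilon|:|S^2|\to|\Sigma K(\Z/2,1)|
$$
is null.
\end{theo}
\begin{proof}
Choose an uncountable strong limit cardinal $\kappa$ of cofinality $\omega$ which exceeds the cardinality of the set $\cm(I,W)$. Then $\kappa^{\aleph_0}=2^\kappa$ (see \cite{J}, Chapter 5). Let $X$ be the realization of a wedge of $\kappa$ copies of $S^1$, with loops $o_i:I\to X$, $i<\kappa$. Put $Z=X^\N$. By (F) and (C), $Z$ is cofibrant and is the countable power of $X$ in $\Ho\cm$. By assumption, it is isomorphic in $\Ho\cm$, compatibly with the projections, to $|K(\Gamma^\N,1)|$, where $\Gamma$ is the free group on generators $\gamma_i$, $i<\kappa$.

For $n\in\N$ and $i<\kappa$, let $a_{n,i}$ be the loop in $Z$ whose $n$-th coordinate is $o_i$ and whose other coordinates are constant at the wedge point. For a sequence $b\in\kappa^\N$, put
$$
\iota_b=\prod_{k\in\N}o_{b_k}:I^\N\to Z .
$$
Then $\iota_be_n=a_{n,b_n}$ and $\iota_b(\one)=\iota_b(\zero)$. So $\iota_bc$ is a loop, and it induces $\ell_b:C\to Z$. The $k$-th coordinate of this loop is $o_{b_k}c_k$. By \ref{le2.3}, $\ell_b$ is, in $\Ho\cm$, the realization of the morphism $S^1\to K(\Gamma^\N,1)$ given by the element $(\gamma_{b_k})_{k}$ of $\Gamma^\N$.

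Let $V$ be the $\Z/2$-vector space with basis $\gamma_i$, $i<\kappa$, and let $v_b\in V^\N$ be the image of $(\gamma_{b_k})_k$ under the homomorphism $\Gamma^\N\to V^\N$. The vectors $v_b$ are $2^\kappa$ distinct elements, so their span has dimension $2^\kappa$. Choose a set $B\subseteq\kappa^\N$ of cardinality $2^\kappa$ such that the $v_b$, $b\in B$, are linearly independent.

For each $A\subseteq B$ there is a linear form on $V^\N$ which sends $v_b$ to $1$ for $b\in A$ and to $0$ for $b\in B\setminus A$. It gives a homomorphism $\Gamma^\N\to\Z/2$, and thus a morphism $Z\to W$ in $\Ho\cm$. Since $Z$ is cofibrant and $W$ is fibrant, this is represented by a morphism $f_A:Z\to W$ in $\cm$. In $\Ho\cm$ we have
\begin{equation}\label{eq5}
f_A\ell_b=
\begin{cases}
|\varepsilon| &\text{for } b\in A,\\
0 &\text{for } b\in B\setminus A.
\end{cases}
\end{equation}

There are $2^{2^\kappa}$ subsets $A$, but at most $\kappa^\kappa=2^\kappa$ families $(f_Aa_{n,i})_{n\in\N,\,i<\kappa}$ of elements of $\cm(I,W)$. Hence there are $A\neq A'$ such that
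$$
f_Aa_{n,i}=f_{A'}a_{n,i}
$$
holds in $\cm$ for all $n$ and $i$. We can assume that there is $b\in A\setminus A'$. With $d$ from \ref{le5.2}, put
$$
F=d\circ(f_A,f_{A'})\circ\iota_b:I^\N\to W^+ .
$$
Since $\iota_be_n=a_{n,b_n}$ and $d(x,x)=e$, we have $Fe_n=\overline{e}$ for all $n$. Also $F(\one)=F(\zero)=e$. By \eqref{eq5}, the morphism $\psi:C\to W$ induced by $qFc$ is
$$
f_A\ell_b+f_{A'}\ell_b=|\varepsilon|
$$
in $\Ho\cm$. By \ref{pr3.2}, $\Sigma|\varepsilon|$ is null, and hence so is $|\Sigma\varepsilon|$.
\end{proof}

The model category of \textit{$n$-types} is the left Bousfield localization of $\SSet$ at $S^{n+1}\to\Delta^0$.

\begin{coro}\label{co5.4}
No convenient model category is Quillen equivalent to $\SSet$. For $n\geq 0$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $n$-types are Quillen equivalent to a cartesian model category with all objects fibrant and cofibrant,
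\item[(ii)] $n$-types are Quillen equivalent to a convenient model category,
\item[(iii)] $n\leq 1$.
\end{enumerate}
Here Quillen equivalent means connected by a zig-zag of Quillen equivalences.
\end{coro}
\begin{proof}
The assumption on products in \ref{th5.3} and its conclusion only concern the derived realization, so both are invariant under Quillen equivalences. For $\SSet$ the derived realization is the identity, and for $n$-types it is the $n$-th Postnikov section. Both preserve products. By the Hurewicz theorem, $\Sigma\varepsilon$ induces the surjection $\Z\to\Z/2$ on $\pi_2$. So it is not null, and neither is its $n$-th Postnikov section for $n\geq 2$. This proves the first claim and (ii)$\Rightarrow$(iii).

The implication (i)$\Rightarrow$(ii) is evident. Sets and groupoids give (iii)$\Rightarrow$(i) (see \ref{ex2.2}).
\end{proof}

\begin{rem}\label{re5.5}
(1) The same proof applies to the $(m,n)$-categories of Rezk \cite{Re} for $\max(n,2)\leq m\leq\infty$. There the derived realization is the $m$-th Postnikov section followed by the inclusion of $m$-types, which is fully faithful and has a left adjoint. So the favourable properties of the model category of small categories cannot be reproduced by any cartesian model of bicategories, or of weak $n$-categories with $n\geq 2$.

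(2) For Str\o m's model structure the assumption of \ref{th5.3} fails, because a countable product of CW-complexes need not have the homotopy type of a CW-complex.

(3) We have used both the pushout product axiom and the diagonals of the cartesian product. Our results say nothing about model structures which are not cartesian.
\end{rem}

\end{document}
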